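\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\PP{\mathcal P}
\newcommand\EE{\mathbb E}
\newcommand\FF{\mathbb F}
\newcommand\ee{\mathrm e}
\newcommand\eps{\varepsilon}

\title{Pattern Packings with Arbitrary Overlap:\\ Enumeration, Complexity and Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pattern packing is a permutation covered by $j$ occurrences of a consecutive pattern of length $K$, each sharing $m$ positions with the next. Blitvi\'c, Kammoun and Steingr\'imsson count packings by a recurrence that holds for $m\le K/2$. We treat every overlap. Splitting the pattern into $r\le\min(m,K-m)$ blocks, we obtain a recurrence that takes $O(j^{r+1})$ operations in place of $O(j^{2m+1})$. When the pattern is part of the input, we show that the problem is $\#\mathrm P$-complete.

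We also determine the growth of every packing sequence. It has the form $(j!)^\alpha\mu^j\exp(O(j^{1/3}))$, where $\alpha$ is read off the pattern and $\mu$ comes from a concave variational problem. The error term is best possible. For $m\le K/2$ and large $j$ we then find all patterns with the most packings. They include the conjectured maximizer of Blitvi\'c, Kammoun and Steingr\'imsson if and only if $m=1$ or $K\le2m+1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi$ be a permutation of $[K]=\{1,\ldots,K\}$. A \emph{consecutive occurrence} of $\pi$ in a longer permutation is a string of $K$ adjacent entries ordered like those of $\pi$. Given an \emph{overlap} $1\le m<K$, put $d=K-m$, and let $N_\pi^m(j)$ count the permutations of length $dj+m$ that have such occurrences starting at
$$
1,\ 1+d,\ \ldots,\ 1+(j-1)d.
$$
These are the \emph{pattern packings} of Blitvi\'c, Kammoun and Steingr\'imsson~\cite{BKS1}. They correspond to the linear extensions of certain posets from the cluster method~\cite{DK,DE,EN}.

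The general enumeration theorem of~\cite[Theorem~4.7]{BKS1}, announced in~\cite{BKS0}, is a recurrence for $m\le K/2$. It sums over $2m$-tuples of values at each step, so for a fixed pattern it finds $N_\pi^m(j)$ in $O(j^{2m+1})$ operations. Formulas for special families appear in~\cite{BKS1,BKS2,Nagy}, and recurrences for clusters with unrestricted overlaps in~\cite{Nak}. Polynomial time for each fixed pattern also follows from the work of Kangas, Koivisto and Salonen~\cite{KKS}, who count the linear extensions of an $n$-element poset in time $\tilde O(n^{t+3})$ when its cover graph has treewidth $t$.

The first part of this paper concerns exact enumeration. We join each letter $\pi_i$ of the prefix to the letter $\pi_{i+d}$ of the suffix by an interval, and call the components of the union of these intervals \emph{blocks}. For every overlap we give a recurrence with one variable per block. If there are $r$ blocks it takes $O(j^{r+1})$ operations, whatever the treewidth, and $r\le\min(m,K-m)$. We then show that computing $N_\pi^m(j)$ is $\#\mathrm P$-complete when $\pi$ is part of the input, even for $m\le K/2$. So the restriction to a fixed pattern cannot be removed unless $\mathrm{FP}=\#\mathrm P$. On the way we prove that counting linear extensions is $\#\mathrm P$-complete for subdivisions of square grids, which are planar lattices. This was known for general posets~\cite{BrW} and for posets of dimension two~\cite{DP}.

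The second part concerns growth. For overlap one, Dwyer and Elizalde~\cite{DE} found the leading term of $\log N_\pi^1(j)$, and Lee and Sah~\cite{LS} found it up to $O(\log j)$. Some posets with overlap two are covered by work on tree-child networks~\cite{CFLWY,FYZ}. We prove that for every pattern and every admissible overlap
$$
\log N_\pi^m(j)=\alpha\log j!+j\log\mu+O(j^{1/3}),
$$
where $\alpha$ is the number of letters in no block and $\mu$ is given by a variational formula. The error term cannot be improved in general.

It is conjectured in~\cite[Conjecture~7.1]{BKS1} that for $m\le K/2$ the largest number of packings belongs to the patterns with prefix $13\ldots(2m-1)$ and suffix $24\ldots(2m)$. Our formula shows that for $m\ge2$ and large $j$ the prefix and suffix should indeed be interleaved, but should use the \emph{middle} $2m$ letters. The conjecture therefore fails by an exponential factor whenever $m\ge2$ and $K\ge2m+2$. For all other $K$ and $m\le K/2$ we prove it for large $j$.

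Section~\ref{sec-defs} fixes notation and introduces blocks. The recurrence is in Section~\ref{sec-rec} and the hardness theorem in Section~\ref{sec-hard}. Section~\ref{sec-growth} proves the asymptotic formula, which Section~\ref{sec-max} applies to the extremal problem. Section~\ref{sec-open} collects some remarks and what remains open.

\section{Basic definitions and notation}\label{sec-defs}

We assume that the overlap is \emph{admissible}, meaning that the prefix $\pi_1\ldots\pi_m$ and the suffix $\pi_{d+1}\ldots\pi_K$ are order isomorphic. Otherwise there are no packings for $j\ge2$. The number of linear extensions of a poset $Q$ is $e(Q)$. Outside Section~\ref{sec-hard}, implied constants may depend on $\pi$ and $m$.

\subsection{Packings and their posets}

Let $P$ and $S$ be the sets of letters of the prefix and the suffix. Define $\varphi:P\to S$ by $\varphi(\pi_i)=\pi_{i+d}$. This is the increasing bijection from $P$ to $S$, and it has no fixed point.

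For $i\in[j]$ and $c\in[K]$, let $(i,c)$ be the position that plays the role of the letter $c$ in the $i$th occurrence. All coincidences among these positions are generated by
\begin{equation}\label{eq-glue}
(i+1,p)=(i,\varphi(p))\qquad(p\in P).
\end{equation}
The \emph{packing poset} $\PP(j)$ is generated by the chains $(i,1)<\cdots<(i,K)$, and $N_\pi^m(j)=e(\PP(j))$, see~\cite[Theorem~5.3]{BKS1}. In particular the count depends only on $K$, $P$ and $S$. It is also unchanged by reversing or complementing $\pi$.

\subsection{Blocks and rows}

\begin{definition}
The \emph{arc} of $p\in P$ is the closed real interval with ends $p$ and $\varphi(p)$. It \emph{rises} if $\varphi(p)>p$ and \emph{falls} otherwise. A \emph{block} is the set of integers in a connected component of the union of all arcs. We list the blocks from bottom to top as $B_k=\{b_k,\ldots,u_k\}$, for $1\le k\le r$. The \emph{period} of $B_k$ is $a_k=|B_k\setminus P|$.

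A letter in no block is \emph{free}. Let $v_0,v_1,\ldots,v_r$ be the numbers of free letters below $B_1$, between successive blocks, and above $B_r$. Put
$$
\alpha=v_0+\cdots+v_r,\qquad A=a_1+\cdots+a_r=d-\alpha.
$$
\end{definition}

Since $\varphi$ is increasing, a rising arc and a falling arc are disjoint. Hence all arcs of $B_k$ rise or all fall, and we set $\eps_k=1$ or $\eps_k=-1$ accordingly. One end of each block is outside $P$, so $a_k\ge1$ and $r\le\min(m,d)$. If $m\ge K/2$ then $P\cup S=[K]$, so $\alpha=0$.

\begin{example}
For $\pi=251368947$ and $m=2$ the arcs are $[2,4]$ and $[5,7]$. There are two rising blocks of period $2$, and $(v_0,v_1,v_2)=(1,0,2)$.
\end{example}

The \emph{row} $R_k$ is the poset generated by the chains $(i,b_k)<\cdots<(i,u_k)$ for $i\in[j]$. The rows are disjoint, by~\eqref{eq-glue}. The remaining relations of $\PP(j)$ come from the \emph{links}. Link $(i,k)$, for $0\le k\le r$, is the chain that runs from $(i,u_k)$ through $v_k$ free positions to $(i,b_{k+1})$. We call $(i,u_k)$ and $(i,b_{k+1})$ its \emph{ends}; the first is absent when $k=0$ and the second when $k=r$. Each free position belongs to just one link.

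A \emph{reading} of a row is a linear extension, listed upwards if the block rises and downwards if it falls. All readings of a row are close to each other.

\begin{lemma}\label{lem-row}
Let $B=\{b,\ldots,u\}$ be a block of period $a$. In every reading of its row:
\begin{enumerate}
\item[(i)] the elements $(1,b),\ldots,(j,b)$ are distinct and come in this order, and so do $(1,u),\ldots,(j,u)$;
\item[(ii)] the places $(i-1)a+1$ and $ia+1$ lie weakly between the places of $(i,b)$ and $(i,u)$;
\item[(iii)] for $c\in B$, the place of $(i,c)$ differs from $ia$ by at most $K^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By complementation we may assume that $B$ rises. Then $b\in P$ and $u\in S$, so $(i,b)<(i,\varphi(b))=(i+1,b)$ and $(i,u)=(i+1,\varphi^{-1}(u))<(i+1,u)$. This is (i).

Any $s$ successive occurrences contain $(s-1)a+|B|$ elements of the row. Those in occurrences $i,\ldots,j$ are weakly above $(i,b)$, so the place of $(i,b)$ is at most $(i-1)a+1$. Those in occurrences $1,\ldots,i$ are weakly below $(i,u)$, so the place of $(i,u)$ is at least $(i-1)a+|B|\ge ia+1$. This is (ii).

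If $b<c\le u$, some $p\in P\cap B$ has $p\le c-1$ and $\varphi(p)\ge c$. Thus
$$
(i,c)\le(i,\varphi(p))=(i+1,p)\le(i+1,c-1).
$$
Iterating, and using (i), we get $(i-K,u)\le(i,c)\le(i+K,b)$ for every $c\in B$, whenever these elements exist. The bounds of the previous paragraph now give (iii). If $i\le K$, or $i>j-K$, the missing bound holds for every place in the row.
\end{proof}

The next lemma is a transfer-matrix argument, of the kind used for periodic posets in~\cite{Chan}.

\begin{lemma}\label{lem-lambda}
The row $R_k$ has $O(1)$ order ideals of each size, and $e(R_k)=\lambda_k^{\,j}\,j^{O(1)}$, where $\lambda_k\ge1$ is the spectral radius of a nonnegative integer matrix. If $B_k\subseteq P\cup S$ then $\lambda_k\le a_k^{a_k}$, with equality if and only if $a_k=1$.
\end{lemma}

\begin{proof}
Assume that the block rises, and drop the index $k$. An ideal of size $s$ is an initial segment of a reading. By Lemma~\ref{lem-row}(iii) it contains $(i,c)$ if $ia+K^2\le s$ and omits it if $ia-K^2>s$. This proves the first claim.

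The generating relations are invariant under $i\mapsto i+1$. So for $K^2<i<j-K^2$, translation identifies the ideals of size $ia$ with a fixed finite set. In this range, the numbers of saturated chains from ideals of size $ia$ to ideals of size $(i+1)a$ form a fixed matrix $M$. Linear extensions are maximal chains of ideals, so $e(R)$ is within constant factors of the sum of the entries of $M^{j-2K^2-2}$. This proves the second claim.

If $B\subseteq P\cup S$ then $B$ splits into $a$ maximal sequences $c,\varphi(c),\varphi^2(c),\ldots$, each of length at least two. The positions belonging to one sequence form a chain that meets every occurrence. A reading is determined by the word, on $a$ symbols, that records which chain each element comes from. This word has length $aj+O(1)$, so $\lambda\le a^a$, with equality for $a=1$. By Lemma~\ref{lem-row}(iii), any $C=2K^2+a$ successive symbols include all $a$ of them. For $a\ge2$ this gives $\lambda\le(a^C-1)^{a/C}<a^a$.
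\end{proof}

\section{A recurrence for every overlap}\label{sec-rec}

The recurrence of~\cite{BKS1} adds a whole occurrence at a time and remembers the last $m$ values. We let the rows advance separately, which makes it enough to remember one value in each row.

A \emph{state} consists of a set of links, called \emph{closed}, and for each row the set of elements in a nonempty initial segment of a reading. The last element of that segment is marked and called the \emph{head}. These sets and the free positions of the closed links make up the \emph{revealed} elements. In the initial state all links are open, and each row has only its first element, which is $(1,b_k)$ or $(1,u_k)$. There are two kinds of move.
\begin{enumerate}
\item[M1.] If some open link has a head at each of its ends, close the lexicographically first such link.
\item[M2.] Otherwise, take the first unfinished row whose head is not an end of an open link, and read one more element of it, in any way that extends to a reading.
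\end{enumerate}

For a state $q$ and a vector $\rho=(\rho_1,\ldots,\rho_r)$, let $G_q(\rho)$ count the pairs formed by a sequence of moves from the initial state to $q$ and a total order on the revealed elements, subject to three conditions. The elements of each row increase or decrease in the order they were read, according as the row rises or falls. Each closed link is increasing. The head of row $k$ has rank $\rho_k$.

At the initial state $G(\rho)$ is $1$ if $\rho$ is a permutation of $[r]$, and $0$ otherwise. For any other state $q'$, with $\nu$ revealed elements, and distinct $\rho_1,\ldots,\rho_r\in[\nu]$, the number $G_{q'}(\rho)$ is a sum over the moves $q\to q'$. We find the terms by deleting the newly revealed elements. A move that reads an element of a rising row $k$ contributes
\begin{equation}\label{eq-read}
\sum_{s<\rho_k}G_q(\hat\rho_1,\ldots,\hat\rho_{k-1},s,\hat\rho_{k+1},\ldots,\hat\rho_r),
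\qquad
\hat\rho_l=\begin{cases}\rho_l-1&\text{if }\rho_l>\rho_k,\\ \rho_l&\text{otherwise.}\end{cases}
\end{equation}
For a falling row the sum is over $s\ge\rho_k$.

For a move that closes link $(i,k)$, put $\rho_0=0$ and $\rho_{r+1}=\nu+1$. The contribution is zero if $\rho_k>\rho_{k+1}$. Otherwise, removing the entries of $\rho$ from the integers strictly between $\rho_k$ and $\rho_{k+1}$ leaves intervals of sizes $g_1,\ldots,g_h\ge0$, and the contribution is
\begin{equation}\label{eq-close}
\sum_{c_1+\cdots+c_h=v_k}\binom{g_1}{c_1}\cdots\binom{g_h}{c_h}\,G_q(\rho^c).
\end{equation}
Here $\rho^c$ lists the ranks of the heads after $c_l$ elements are deleted from the $l$th interval, for each $l$.

\begin{theorem}\label{thm-rec}
Let $1\le m<K$ and let $\pi$ have $r$ blocks. Then $N_\pi^m(j)$ is the sum of $G_q(\rho)$ over all $\rho$ and all states $q$ that admit no move. For fixed $\pi$ and $m$, formulas~\eqref{eq-read} and~\eqref{eq-close} compute it in $O(j^{r+1})$ arithmetic operations on integers with $O(j\log j)$ digits.
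\end{theorem}

\begin{proof}
We consider only states reachable from the initial one. By M2, each end of an open link is a head or has not been read.

Suppose that no move is possible and that some row is unfinished. The head of each unfinished row is then an end of an open link whose other end is unread. That end lies in an adjacent row, which is therefore unfinished too; say that the first row \emph{waits} for the second. As the rows are arranged in a line, some rows $k$ and $k+1$ wait for each other, through links $(i,k)$ and $(i',k)$ respectively. Row $k$ has read $(i,u_k)$ but not $(i',u_k)$, so $i<i'$ by Lemma~\ref{lem-row}(i). Row $k+1$ has read $(i',b_{k+1})$ but not $(i,b_{k+1})$, so $i'<i$, a contradiction.

Thus the moves stop only when all rows are finished, and then by M1 all links are closed. The total orders counted at such a state are linear extensions of $\PP(j)$. Conversely, a linear extension determines the readings, and with them the sequence of moves. This proves the first claim.

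Next we count states. By Lemma~\ref{lem-row}(i), the closed links with second index $k$ are $(1,k),\ldots,(c_k,k)$ for some $c_k\ge0$. The head of row $k$ comes no earlier than $(c_k,u_k)$ and no later than $(c_k+1,u_k)$, where these exist. By Lemma~\ref{lem-row}(iii) its place is $a_kc_k+O(1)$. Using $b_k$ in place of $u_k$, its place is also $a_kc_{k-1}+O(1)$. So $c_0$ determines every $c_k$, and the place of every head, up to $O(1)$. By Lemma~\ref{lem-lambda} there are $O(j)$ states.

Each state has $O(1)$ moves and a table of $O(j^r)$ values, all at most $(dj+m)!$. The sum~\eqref{eq-close} has $O(1)$ terms, and~\eqref{eq-read} can be looked up in a table of partial sums. Each move therefore costs $O(j^r)$ operations.
\end{proof}

\section{Hardness when the pattern varies}\label{sec-hard}

In this section hardness refers to polynomial-time Turing reductions. A \emph{subdivided grid} is a poset obtained from the product order on $[n]\times[n]$, $n\ge2$, by inserting a chain of $h_f\ge0$ new elements into each edge $f$ of the Hasse diagram.

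\begin{theorem}\label{thm-hard}
Computing $N_\pi^m(j)$ from $\pi$, $m$ and $j$, with $j$ in unary, is $\#\mathrm P$-complete, even when $m\le K/2$. So is counting the linear extensions of a subdivided grid.
\end{theorem}

Both problems are in $\#\mathrm P$. The next three lemmas prove hardness. They start from counting perfect matchings in bipartite graphs, which is $\#\mathrm P$-complete by Valiant's theorem~\cite{Val}.

Let $Y_i$ be multiplication by $x_{i+1}-x_i$ and let $D_i=\partial/\partial x_i$, acting on polynomials in $x_1,\ldots,x_n$. Call a word $\Omega$ in these operators \emph{balanced} if it has equally many $Y$'s and $D$'s. Then $\Omega(1)$ is an integer.

\begin{lemma}
Computing $\Omega(1)$ for a balanced word $\Omega$, with $n$ in unary, is $\#\mathrm P$-hard.
\end{lemma}

\begin{proof}
We first show how to exchange two variables $x,y$ with adjacent indices. Expand a polynomial in powers of $x-y$, with coefficients free of $x$, and let $E_t$ multiply the term of degree $s$ by $\binom{s+t}{s}$. For an integer $t\ge0$ we have
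\begin{equation}\label{eq-Et}
t!\,E_t=(\partial/\partial x)^t\,(x-y)^t,
\end{equation}
which is a balanced word up to sign. The operator $E_{-1}$ substitutes $y$ for $x$.

For $s=0,1,2$ the multipliers of $E_{z-1}$ are $1$, $z$ and $z(z+1)/2$. Let $z,z'$ be the roots of $Z^2-(3\gamma-1)Z+\gamma$. Then $zz'=\gamma$ and $(z+1)(z'+1)=4\gamma$, so the multipliers of $E_{z-1}E_{z'-1}$ are $1,\gamma,\gamma^2$. On polynomials of degree at most two in $x$, this product is thus the substitution $x\mapsto y+\gamma(x-y)$. Taking $\gamma=-1,\frac12,2$, with the roles of $x$ and $y$ reversed in the middle step, we obtain
$$
F(x,y)\ \mapsto\ F(2y-x,y)\ \mapsto\ F\Bigl(y,\frac{x+y}2\Bigr)\ \mapsto\ F(y,x)
$$
for every multilinear $F$.

Now take a bipartite graph with $\ell$ edges, no isolated vertices, and sides $U,U'$ of equal size. Attach $x_{2i}$ to the end of the $i$th edge in $U$, and $x_{2i-1}$ to its end in $U'$. Start with the multilinear polynomial $Y_1Y_3\cdots Y_{2\ell-1}(1)$. Using $O(\ell^2)$ exchanges, bring together the variables attached to each vertex, and merge them using $E_{-1}$. The result is $\prod(x_u-x_{u'})$, with one factor for each edge $uu'$. Differentiate once in each $x_u$ and $\deg(u')-1$ times in each $x_{u'}$. A term of the expansion survives exactly when the edges at which $x_u$ is chosen form a perfect matching. So we obtain the number of perfect matchings times $(-1)^{\ell-|U|}\prod_{u'}(\deg(u')-1)!$.

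Only seven subscripts of $E$ were used, and they are fixed algebraic numbers. If we replace them by indeterminates, the output is a polynomial in seven variables with rational coefficients and degree $O(\ell^3)$. By~\eqref{eq-Et}, its values at nonnegative integer points are known multiples of values of balanced words. We can therefore interpolate it, and then evaluate it in a fixed number field, in polynomial time.
\end{proof}

Following Brightwell and Winkler~\cite{BrW}, we make the next reduction modulo many primes.

\begin{lemma}
Computing $\Omega(1)$ reduces to counting linear extensions of subdivided grids.
\end{lemma}

\begin{proof}
Let $\Omega=\Omega_\ell\cdots\Omega_1$. By adding unused variables we may assume $n>\ell\ge2$. Let $p>n^2$ be prime. In the grid $G=[n]\times[n]$, call the edges $(i,t)<(i,t+1)$ horizontal and the others vertical. First put $h_f=p-1$ on all horizontal edges and on the vertical edges of the last column $t=n$, and $h_f=0$ elsewhere. Then make one change for each $t\le\ell$:
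\begin{itemize}
\item if $\Omega_t=Y_i$, put $h_f=1$ on the edge $(i,t)<(i+1,t)$;
\item if $\Omega_t=D_i$, put $h_f=p-2$ on the edge $(i,t)<(i,t+1)$.
\end{itemize}
Let $Q$ be the resulting poset and let $\nu=n^2-1$. As $\Omega$ is balanced, $\sum h_f=(p-1)\nu$, so $Q$ has $p\nu$ elements besides its maximum.

Give each element $g$ of $G$ a variable $x_g$, with $x_{(n,n)}=1$, and put $\Phi=\prod(x_{g'}-x_g)^{h_f}$, over all edges $f=(g<g')$. The order polytope of an $s$-element poset has volume $1/s!$ times the number of linear extensions~\cite{St}. Apply this to $Q$ without its maximum, and integrate out the inserted elements. This gives
$$
e(Q)\prod_fh_f!=(p\nu)!\int\Phi\,dx,
$$
where the domain is a union of $e(G)$ simplices of the form $0<x_{g_1}<\cdots<x_{g_\nu}<1$.

On such a simplex a monomial $\prod x_{g_k}^{c_k}$ of $\Phi$ has integral $1/(\sigma_1\cdots\sigma_\nu)$, where $\sigma_k=\sum_{l\le k}(c_l+1)$. The $\sigma_k$ are distinct members of $[p\nu]$. Hence $(p\nu)!/(\sigma_1\cdots\sigma_\nu)$ is an integer, and it is divisible by $p$ unless every $c_k$ equals $p-1$. In that case it is congruent to $(-1)^\nu$, by Wilson's theorem.

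The sum of $x^c$ over $x\in\FF_p$ is $-1$ if $c$ is a positive multiple of $p-1$, and $0$ otherwise. Since $\sum c_k\le(p-1)\nu$, summing the monomial over $\FF_p^\nu$ gives the same residue as above. Therefore
\begin{equation}\label{eq-modp}
e(Q)\prod_fh_f!\equiv e(G)\sum_{x\in\FF_p^\nu}\Phi(x)\pmod p.
\end{equation}

If $F$ has degree less than $p-1$, Taylor expansion at $y$ shows that over $\FF_p$
$$
\sum_{x}F(x)(y-x)^{p-1}=-F(y),\qquad \sum_{x}F(x)(y-x)^{p-2}=F'(y).
$$
Sum $\Phi$ one column at a time. Up to sign, column $t<n$ applies $\Omega_t$ (the identity if $t>\ell$) and passes the result to the variables of column $t+1$. The last column receives a constant and contributes only signs. The sum in~\eqref{eq-modp} is thus $(-1)^{\nu-\ell/2}\Omega(1)$.

By the hook length formula $e(G)$ is known and divides $(n^2)!$, so it is invertible modulo $p$. Hence $e(Q)$ determines $\Omega(1)$ modulo $p$. Since $|\Omega(1)|\le(2\ell)^\ell$, polynomially many primes of polynomial size determine $\Omega(1)$.
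\end{proof}

\begin{lemma}
From a subdivided grid $Q$ of side $n$ one can construct, in polynomial time, a pattern $\pi$ and an overlap $m\le K/2$ such that
$$
e(Q)=N_\pi^m(2n)/N_\pi^m(2n-1).
$$
\end{lemma}

\begin{proof}
Put $w=2n-2$, and for $0\le s\le w$ let $\Delta_s$ be the diagonal $i-t=s-n+1$ of the grid. The edges between $\Delta_{s-1}$ and $\Delta_s$, with their ends and inserted elements, form a chain $C_s$ of $Q$. The chains $C_1,\ldots,C_w$ generate $Q$, and only successive ones meet. Both $C_{n-1}$ and $C_n$ contain the minimum and the maximum of $Q$.

Take as letters the pairs $[s,x]$ with $x\in C_s$, ordered first by decreasing $s$ and then as in $C_s$. Define $\varphi[s+1,x]=[s,x]$ for $x\in\Delta_s$ and $1\le s<w$. This is an increasing bijection between disjoint sets $P$ and $S$. Let $m=|P|$, and let $\pi$ list $P$ in increasing order, then the letters outside $P\cup S$, and then $S$ in increasing order.

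By~\eqref{eq-glue}, the \emph{layer} $i-s$ of a position $(i,[s,x])$ is well defined. Every generating relation of $\PP(j)$ stays in a layer or goes to a higher one, and the layers $0,\ldots,j-w$ are copies of $Q$. For $1\le\tau\le j-w$, occurrence $\tau+n-1$ puts the chain $C_n$ of layer $\tau-1$ below the chain $C_{n-1}$ of layer $\tau$. So all of layer $\tau-1$ is below all of layer $\tau$.

An occurrence that meets a negative layer also meets layer $0$, so every element of a negative layer is below the maximum of layer $0$. Likewise, every element beyond layer $j-w$ is above the minimum of that layer. For $j>w$, then, $\PP(j)$ is the ordinal sum of the layers up to $0$, of $j-w-1$ copies of $Q$, and of the layers from $j-w$ on. Up to isomorphism, the first and last summands do not depend on $j$. Now compare $j=w+2$ with $j=w+1$.
\end{proof}

\section{Growth of the packing numbers}\label{sec-growth}

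\subsection{The asymptotic formula}

For $0=x_0\le x_1\le\cdots\le x_r\le x_{r+1}=1$, and with $0^0=1$, put
$$
\omega(x_1,\ldots,x_r)=\prod_{k=0}^r\frac{(x_{k+1}-x_k)^{v_k}}{v_k!}.
$$

\begin{definition}
A \emph{profile} is a tuple $f=(f_1,\ldots,f_r)$ of absolutely continuous functions on $[0,1]$ such that $0\le f_1\le\cdots\le f_r\le1$ and $\eps_kf_k'>0$ almost everywhere. We write $f_0=0$ and $f_{r+1}=1$, and set
$$
H_f=\sum_{k=1}^ra_k\log|f_k'|+\log\omega(f),\qquad \Lambda=\sup_f\int_0^1H_f(t)\,dt.
$$
\end{definition}

The integral is concave in $f$. Jensen's inequality gives $\Lambda\le0$, and linear functions with disjoint ranges in $(0,1)$ show that $\Lambda$ is finite.

\begin{theorem}\label{thm-growth}
For any pattern $\pi$ and any admissible overlap $1\le m<K$, let
\begin{equation}\label{eq-mu}
\mu=d^{\,d}\,\ee^{\Lambda}\prod_{k=1}^r\frac{\lambda_k}{a_k^{a_k}}.
\end{equation}
There is a constant $C$ such that, for all $j\ge2$,
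$$
\ee^{-Cj^{1/3}}\ \le\ \frac{N_\pi^m(j)}{(j!)^\alpha\,\mu^j}\ \le\ j^C.
$$
\end{theorem}

\begin{example}\label{ex-table}
The following values come from Proposition~\ref{prop-closed} below. All the rows involved are chains, so every $\lambda_k$ is $1$.
$$
\begin{array}{c|c|l|c|c}
\pi&m&\text{blocks}&\alpha&\mu\\\hline
1324&2&12{\uparrow}\ \ 34{\uparrow}&0&4\\
13425&2&12{\uparrow}\ \ 345{\uparrow}&0&27/4\\
14253&3&123{\uparrow}\ \ 45{\uparrow}&0&4\\
15243&3&123{\uparrow}\ \ 45{\downarrow}&0&1\\
13524&2&12{\uparrow}\ \ 34{\uparrow}&1&12\\
135624&2&12{\uparrow}\ \ 34{\uparrow}&2&32\\
241635&2&23{\uparrow}\ \ 45{\uparrow}&2&64\,\Gamma(3/2)^4=39.47\ldots
\end{array}
$$
\end{example}

Like~\cite{BaW,BKS2,LS}, we start from the volume of the order polytope. For a tuple $L$ of readings, one for each row, let $\Sigma_L$ be the set of maps $x$ from the union of the rows to $[0,1]$ that order each row as $L$ does. It is a product of $r$ simplices. Integrating out the free positions gives
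\begin{equation}\label{eq-volume}
N_\pi^m(j)=(dj+m)!\sum_LZ(L),\qquad Z(L)=\int_{\Sigma_L}W(x)\,dx,
\end{equation}
where
$$
W(x)=\prod_{i=1}^j\prod_{k=0}^r\frac{\bigl(x(i,b_{k+1})-x(i,u_k)\bigr)_+^{v_k}}{v_k!}.
$$
Here $x(i,u_0)=0$ and $x(i,b_{r+1})=1$, and $z_+^v$ means $z^v$ for $z>0$ and $0$ otherwise.

\begin{proposition}\label{prop-Z}
Uniformly in $L$,
$$
-O(j^{1/3})\ \le\ \log Z(L)-j\Lambda-\sum_{k=1}^ra_kj\log\frac{\ee}{a_kj}\ \le\ 0.
$$
\end{proposition}

By Lemma~\ref{lem-lambda} the sum in~\eqref{eq-volume} has $(\lambda_1\cdots\lambda_r)^jj^{O(1)}$ terms. Since $d=A+\alpha$, Theorem~\ref{thm-growth} follows from the proposition and Stirling's formula. We prove the two inequalities in turn.

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop-Z}]
Let $x$ be a random point of $\Sigma_L$ with density $W/Z(L)$, and let $h(x)$ be its differential entropy. Then
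$$
\log Z(L)=h(x)+\EE\log W(x).
$$
For $0\le i\le j$, let $f_k(i/j)$ be the expected value of $x$ at place $ia_k+1$ of the $k$th reading, and interpolate linearly. By Lemma~\ref{lem-row}(ii),
$$
\EE\,x(i,b_k)\le f_k(t)\le\EE\,x(i,u_k)\qquad\text{for }\frac{i-1}j\le t\le\frac ij.
$$
For these $t$ it follows that
$$
0<\EE\bigl(x(i,b_{k+1})-x(i,u_k)\bigr)\le f_{k+1}(t)-f_k(t).
$$
So $f$ is a profile, and Jensen's inequality gives $\EE\log W(x)\le j\int_0^1\log\omega(f)$.

In each row, take as new coordinates the first value read and the absolute differences of successive values. This does not change $h(x)$, which is at most the sum of the entropies of the coordinates. A positive variable with mean $z$ has entropy at most $\log(\ee z)$. The $a_k$ differences between places $(i-1)a_k+1$ and $ia_k+1$ have means adding up to $|f_k'(t)|/j$, for $t$ inside the $i$th interval. By concavity of the logarithm, their entropies add up to at most
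$$
a_k\log\frac{\ee\,|f_k'(t)|}{a_kj}.
$$
The other coordinates lie in $[0,1]$, so their entropies are at most $0$. Summing over $i$ and $k$, and using $\int H_f\le\Lambda$, completes the proof.
\end{proof}

\subsection{The lower bound}

For overlap one, Lee and Sah~\cite{LS} change variables by means of the optimal profile. With several rows there is a new difficulty: the functions $f_k$ may touch, while the rows must not cross. We separate the rows by shifting their time parameters against each other, and confine each row to a tube narrower than the shift. The cost of confinement is given by a classical small-deviation estimate, which we prove in the form we need.

\begin{lemma}\label{lem-tube}
Let $\kappa>0$. Call a set of $n\ge1$ points on a circle of length $n$ \emph{even} if the number of points in every arc is within $\kappa n^{1/3}+2$ of its length. Then $n$ independent uniform points are even with probability at least $\exp(-C_\kappa n^{1/3})$.
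\end{lemma}

\begin{proof}
A set with one point in each of the $n$ unit intervals is even, so we may assume that $n$ is large. Let $\Pi_t$ be a Poisson process of rate one, and put $X_t=\Pi_t-t$ and $y=\kappa n^{1/3}/2$. Given $X_n=0$, the jumps in $[0,n]$ are $n$ independent uniform points. They are even if $|X_t|\le y$ at all integer times up to $n$, since then $|X_t|\le y+1$ throughout.

By Donsker's theorem there is $c>0$ with the following property for large $y$. From any point of $[-y/2,y/2]$, with probability at least $c$, the walk stays in $[-y,y]$ for $\lceil y^2\rceil$ steps and ends in $[-y/2,y/2]$. So it stays in $[-y,y]$ until time $n-\lceil y\rceil$ with probability at least $c^{1+n/y^2}$. It can then be led to $0$ at time $n$, inside $[-y,y]$, by steps $-1$, $0$ and $1$. Each such step has probability at least $1/(2\ee)$. The product of these probabilities is $\exp(-O(n^{1/3}))$.
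\end{proof}

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop-Z}]
Let $f$ be a profile with $\int H_f\ge\Lambda-1$. None of the constants below will depend on $f$ or $L$.

\smallskip
\emph{Step 1: normalizing the profile.} The function $\ee^{H_f/A}$ is positive almost everywhere and at most $\sum|f_k'|$. Let $\tau$ be its primitive, scaled to map $[0,1]$ onto itself. Both $\tau$ and $\tau^{-1}$ are increasing and absolutely continuous. So $f\circ\tau^{-1}$ is a profile, and $H_{f\circ\tau^{-1}}$ is almost everywhere the constant $A\log\int\ee^{H_f/A}\ge\int H_f$. We may therefore assume that $H_f$ is a constant $H\in[\Lambda-1,\Lambda]$.

Put $\chi_k=\log|f_k'|$ and $\psi_k=\log\bigl((f_{k+1}-f_k)^{v_k}/v_k!\bigr)\le0$, so that
$$
\sum_{k=1}^ra_k\chi_k+\sum_{k=0}^r\psi_k=H.
$$
Since $(\log z)^4\le24z$ for $z\ge1$, and $\int|f_k'|\le1$, the positive parts of all these terms have bounded norm in $L^4[0,1]$. By the identity, so do the negative parts. Thus
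\begin{equation}\label{eq-L4}
\|\chi_k\|_4=O(1),\qquad\|\psi_k\|_4=O(1).
\end{equation}

\smallskip
\emph{Step 2: the time shifts.} Let $J=j+2M$, where $M\ge K^2+2$ is a constant integer chosen below. On $[0,J]$ put $w(s)=\min(s,J-s)^{1/3}$. Cut $[0,J]$ at the points $2^g$ and $J-2^g$, for all integers $g\ge0$ with $2^g\le J/4$. The resulting intervals $I$ satisfy
$$
\sum_I|I|^{1/3}=O(J^{1/3}),\qquad |I|^{1/3}\le2w(s)\quad\text{for }s\in I\cap[1,J-1].
$$
Let $\delta$ be linear on each $I$ and equal to $w/(2r)$ at its ends. Then $\delta\ge w/(4r)$ on $[1,J-1]$, and $|\delta'|\le\min(1,w^{-2})/(2r)$. For $|\theta|\le r$ put
$$
T_\theta(s)=\frac{s+\theta\delta(s)}J.
$$
This is an increasing bijection from $[0,J]$ to $[0,1]$, with $|JT_\theta'-1|\le\frac12\min(1,w^{-2})$. Hence
\begin{equation}\label{eq-jac}
\int_0^J\log T_\theta'=-J\log J+O(J^{1/3}).
\end{equation}
For each function $\psi$ in~\eqref{eq-L4}, H\"older's inequality gives
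\begin{equation}\label{eq-holder}
\begin{split}
\Bigl|\int_0^J\psi\circ T_\theta-J\int_0^1\psi\Bigr|
&=\Bigl|\int_0^J(\psi\circ T_\theta)(1-JT_\theta')\Bigr|\\
&\le(2J)^{1/4}\|\psi\|_4\Bigl(\int_0^Jw^{-8/3}\Bigr)^{3/4}=O(J^{1/3}).
\end{split}
\end{equation}

\smallskip
\emph{Step 3: placing the rows.} Lengthen the $k$th reading to $a_kJ$ elements by adding dummy elements, $a_kM$ of them at the start and the rest at the end. Integrating also over their values, kept in order and in $[0,1]$, can only decrease $Z(L)$. Put $\eta_k=\eps_1+\cdots+\eps_k$, with $\eta_0=0$, and $\theta_k=(\eta_{k-1}+\eta_k)/2$. For the value at place $\rho$ of the $k$th reading, substitute
$$
f_k\bigl(T_{\theta_k}(U_{k,\rho})\bigr),\qquad 0<U_{k,1}<\cdots<U_{k,a_kJ}<J.
$$
Let $\kappa=1/(48r)$. We restrict $U_k$ to the set $\mathcal U_k$ on which each interval $I$ contains exactly $a_k|I|$ points, and these are even once $I$ is stretched by the factor $a_k$ and closed into a circle. By Lemma~\ref{lem-tube} and Stirling's formula,
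\begin{equation}\label{eq-tubevol}
\log\operatorname{vol}(\mathcal U_k)\ge a_kJ\log(\ee/a_k)-O(J^{1/3}).
\end{equation}
On $\mathcal U_k$ we have $|U_{k,\rho}-\rho/a_k|\le\kappa|I|^{1/3}+2$, for an interval $I$ containing $\rho/a_k$.

Let $c\in B_k$, let $\rho$ be the place of $(i,c)$, and let $s\in[M+i-1,M+i]$. By Lemma~\ref{lem-row}(iii), $|\rho/a_k-s|\le K^2+1$. Therefore
$$
|U_{k,\rho}-s|\le\frac{w(s)}{24r}+C_0,
$$
where $C_0$ depends only on $K$. Since $w(s)\ge M^{1/3}$, we can fix $M$ so that the right side is less than $w(s)/(12r)\le\delta(s)/3$. Then $T_{\theta_k}(U_{k,\rho})$ differs from $T_{\theta_k}(s)$ by less than $\delta(s)/(2J)$, so it lies strictly between $T_{\eta_{k-1}}(s)$ and $T_{\eta_k}(s)$. As $\eta_k-\eta_{k-1}=\eps_k$ is also the direction of $f_k$, this gives
$$
f_k(T_{\eta_{k-1}}(s))<x(i,c)<f_k(T_{\eta_k}(s)).
$$
Consequently, for $0\le k\le r$,
$$
x(i,b_{k+1})-x(i,u_k)>(f_{k+1}-f_k)(T_{\eta_k}(s))\ge0.
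$$
Averaging over $s$, summing over $i$, and using $\psi_k\le0$, we get
\begin{equation}\label{eq-weight}
\log W(x)\ge\sum_{k=0}^r\int_0^J\psi_k\circ T_{\eta_k}.
\end{equation}

\smallskip
\emph{Step 4: the Jacobian.} Evenness is invariant under rotation. So when $U_k$ is uniform on $\mathcal U_k$, the expected number of its points in any measurable set is $a_k$ times the measure of that set. By Jensen's inequality,
$$
\log\int_{\mathcal U_k}\prod_\rho\bigl|(f_k\circ T_{\theta_k})'(U_{k,\rho})\bigr|\,dU_k
\ge\log\operatorname{vol}(\mathcal U_k)+a_k\int_0^J\bigl(\chi_k\circ T_{\theta_k}+\log T_{\theta_k}'\bigr).
$$
Together with~\eqref{eq-jac}--\eqref{eq-weight}, this yields
$$
\log Z(L)\ge JH+\sum_{k=1}^ra_kJ\log\frac{\ee}{a_kJ}-O(J^{1/3}).
$$
Replacing $J$ by $j$ changes the main terms by $O(\log j)$. Finally, $H$ can be taken arbitrarily close to $\Lambda$.
\end{proof}

\subsection{Closed forms and sharpness}

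Let $V_k=v_0+\cdots+v_{k-1}$ be the number of free letters below $B_k$. With $\mathrm B$ denoting the beta function, put
$$
\beta(V)=\frac{1}{V!\,(\alpha-V)!}\ \mathrm B\Bigl(1+\frac VA,\ 1+\frac{\alpha-V}A\Bigr)^{A}.
$$

\begin{proposition}\label{prop-closed}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $\alpha=0$, as is the case whenever $m\ge K/2$. Group the blocks into maximal runs of the same direction, and let $A_1,\ldots,A_q$ be the sums of the periods in the runs. Then
$$
\mu=\prod_{h=1}^qA_h^{A_h}\prod_{k=1}^r\frac{\lambda_k}{a_k^{a_k}}.
$$
\item[(b)] In all cases $\ee^\Lambda\le\prod_k\beta(V_k)^{a_k/A}$. Equality holds if and only if all blocks have the same direction and $v_1=\cdots=v_{r-1}=0$, and then $\ee^\Lambda=\beta(v_0)$.
\end{enumerate}
\end{proposition}

For $m=1$, part (b) recovers the constant of~\cite[Theorem~1.4]{LS}.

\begin{proof}
(a) If $\eps_k\ne\eps_{k+1}$, the maximum of $f_k$ and the minimum of $f_{k+1}$ occur at the same end of $[0,1]$, so $\max f_k\le\min f_{k+1}$. Thus there are levels $0=z_0<\cdots<z_q=1$ such that the functions of run $h$ take values in $[z_{h-1},z_h]$. By Jensen's inequality,
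$$
\int H_f\le\sum_hA_h\log(z_h-z_{h-1})\le\sum_hA_h\log(A_h/d).
$$
Linear functions attain this bound.

(b) Put $\omega_k(x)=x^{V_k}(1-x)^{\alpha-V_k}/(V_k!\,(\alpha-V_k)!)$, and drop $\alpha$ independent uniform points in $[0,1]$. Then $\alpha!\,\omega(x_1,\ldots,x_r)$ is the probability that each interval $[x_l,x_{l+1}]$ receives $v_l$ points, and $\alpha!\,\omega_k(x_k)$ is the probability that $[0,x_k]$ receives $V_k$ points. Hence $\omega(f)\le\omega_k(f_k)$.

The function $F_k(x)=\beta(V_k)^{-1/A}\int_0^x\omega_k^{1/A}$ is an increasing bijection of $[0,1]$. With $g_k=F_k\circ f_k$ we have
\begin{equation}\label{eq-deficit}
H_f-\sum_k\frac{a_k}A\log\beta(V_k)=\sum_ka_k\log|g_k'|+\sum_k\frac{a_k}A\log\frac{\omega(f)}{\omega_k(f_k)}.
\end{equation}
Every term on the right has integral at most $0$, which proves the inequality. Under the stated conditions all terms vanish if we take every $f_k(t)$ equal to $F_1^{-1}(t)$, or to $F_1^{-1}(1-t)$ when the blocks fall.

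Conversely, suppose that all these integrals tend to $0$ along a sequence of profiles. Since $\int|g_k'|\le1$, the nonnegative function $|g_k'|-1-\log|g_k'|$ has integral tending to $0$. So $|g_k'|\to1$ in measure, and then in $L^1$, again because $\int|g_k'|\le1$. It follows that $f_k(t)$ converges uniformly to a function $f_k^*(t)$, which is $F_k^{-1}(t)$ if $\eps_k=1$ and $F_k^{-1}(1-t)$ if $\eps_k=-1$. The inequalities $f_k^*\le f_{k+1}^*$ force all directions to agree.

By Fatou's lemma, $\omega(f^*)=\omega_1(f_1^*)$ almost everywhere. For $0<t<1$ there is a positive probability that $v_0$ of the random points fall below $f_1^*(t)$ and all others above $f_r^*(t)$. This outcome is counted by $\omega_1$, and it is counted by $\omega$ only if $v_1=\cdots=v_{r-1}=0$.
\end{proof}

The lower bound in Theorem~\ref{thm-growth} has the right order already for a pattern of length five.

\begin{proposition}
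Let $\xi=-2.338\ldots$ be the largest zero of the Airy function. Then
$$
\log N_{13524}^2(j)=\log j!+j\log12+\xi\,(3j)^{1/3}+O(\log j).
$$
\end{proposition}

\begin{proof}
Let $Q_n$ be the poset generated by $z_i<y_i<x_i$ for $i\in[n]$, together with $y_1<\cdots<y_n$ and $x_1<\cdots<x_n$. Regard $z_i,y_i,x_i$ as the three copies of the $i$th letter of a word. The linear extensions of $Q_n$ are then the words counted by Fuchs, Yu and Zhang, who show~\cite[Theorem~1, Propositions~1 and~2]{FYZ} that
$$
n!\,e(Q_{n-1})=\Theta\bigl(n^{-2/3}\,\ee^{\xi(3n)^{1/3}}(12/\ee^2)^n\,n^{2n}\bigr).
$$
For $13524$, the poset $\PP(j)$ is generated by chains $x_{i-1}<x_i<y_{i-1}<y_i<z_i$ for $i\in[j]$. Deleting $x_0,x_1,y_0,y_j,z_j$ leaves a copy of the dual of $Q_{j-1}$. Each deletion divides the number of linear extensions by a factor between $1$ and $3j+2$.
\end{proof}

\section{Patterns with the most packings}\label{sec-max}

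For $m\le K/2$ and $0\le V\le K-2m$, say that $\pi$ is \emph{interleaved at height $V$} if $P$ and $S$ are, in either order,
$$
\{V+1,V+3,\ldots,V+2m-1\}\quad\text{and}\quad\{V+2,V+4,\ldots,V+2m\}.
$$
By reversal and complementation, all patterns interleaved at height $V$ or $K-2m-V$ have the same packing numbers. Conjecture~7.1 of~\cite{BKS1} asserts that height $0$ gives the maximum.

\begin{theorem}\label{thm-max}
Fix $1\le m<K$. For all sufficiently large $j$, the patterns of length $K$ that maximize $N_\pi^m(j)$ are described as follows.
\begin{enumerate}
\item[(a)] If $2\le m\le K/2$, they are exactly the patterns interleaved at height $\lfloor K/2\rfloor-m$ or $\lceil K/2\rceil-m$. Every other pattern falls short by a factor at least exponential in $j$.
\item[(b)] If $m=1$, they are exactly the patterns interleaved at height $0$ or $K-2$.
\item[(c)] If $m>K/2$, each of them satisfies, up to reversal, $\pi_{i+d}=\pi_i+1$ for all $i\le m$. The patterns with this property have $\mu=d^d$, and all others have $\mu<d^d$.
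\end{enumerate}
\end{theorem}

\begin{corollary}
Let $m\le K/2$. Conjecture~7.1 of~\cite{BKS1} holds for all large $j$ if $m=1$ or $K\le2m+1$. In every other case it fails for all large $j$.
\end{corollary}

The smallest such failure is given by the last two lines of Example~\ref{ex-table}.

\begin{proof}[Proof of Theorem~\ref{thm-max}]
There are finitely many patterns. By Theorem~\ref{thm-growth}, for large $j$ a maximizer must have the largest $\alpha$, and subject to that the largest $\mu$.

(a) We have $\alpha\le K-2m$, with equality exactly when all blocks lie in $P\cup S$. In that case $A=m$, and Lemma~\ref{lem-lambda} and Proposition~\ref{prop-closed}(b) give $\mu\le d^d\max_V\beta(V)$. Equality holds exactly when all periods are $1$, all directions agree, no free letter lies between two blocks, and $v_0$ maximizes $\beta$. As $P$ and $S$ are disjoint, a block of period $1$ consists of one letter of each. So equality means that $\pi$ is interleaved at a height maximizing $\beta$.

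We locate that height by the concavity argument of~\cite[Section~5]{LS}. Up to an additive constant, $\log\beta(V)=\gamma(V)+\gamma(\alpha-V)$, where $\gamma(x)=m\log\Gamma(1+x/m)-\log\Gamma(1+x)$. For $m\ge2$,
$$
\gamma''(x)=\sum_{s\ge1}\Bigl(\frac m{(x+ms)^2}-\sum_{l=0}^{m-1}\frac1{(x+ms-l)^2}\Bigr)<0.
$$
Thus $\log\beta$ is strictly concave and symmetric about $\alpha/2=K/2-m$, which proves (a).

(b) Here $\alpha$ is largest exactly for the interleaved patterns, and we need a finer estimate to compare them. Let $V$ be the height and $V'=K-2-V$, so that $\omega(x)=x^V(1-x)^{V'}/(V!\,V'!)$ and $\int_0^1\omega=1/d!$. The only row is a chain. Integrating out its two ends in~\eqref{eq-volume} gives, as in~\cite[Section~3]{BKS2},
$$
\frac{N_\pi^1(j)}{(dj+1)!}=\int_{0<x_1<\cdots<x_{j-1}<1}\frac{x_1^{V+1}}{(V+1)!}\,\frac{(1-x_{j-1})^{V'+1}}{(V'+1)!}\prod_{i=1}^{j-1}\omega(x_i)\,dx.
$$
Substitute $y_i=d!\int_0^{x_i}\omega$. The first two factors become $y_1g(y_1)$ and $(1-y_{j-1})\tilde g(y_{j-1})$, where $g$ and $\tilde g$ are continuous on $[0,1]$, with $g(0)=V'!/d!$ and $\tilde g(1)=V!/d!$.

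Now $(j+1)!\,y_1(1-y_{j-1})$ is the density of the middle $j-1$ order statistics of $j+1$ uniform points. Under this law $y_1\to0$ and $y_{j-1}\to1$ in probability. Hence
$$
N_\pi^1(j)\sim V!\,V'!\ \frac{(dj+1)!}{(d!)^{j+1}(j+1)!},
$$
and $V!\,V'!$ is largest exactly when $V=0$ or $V'=0$.

(c) Here $P\cup S=[K]$. Lemma~\ref{lem-lambda} and Proposition~\ref{prop-closed}(a) give $\mu\le d^d$, with equality exactly when there is one run and all periods are $1$. For rising blocks this says that $\varphi(p)=p+1$ for all $p\in P$. Such patterns exist: fill each residue class of positions modulo $d$ with an increasing interval of letters.
\end{proof}

\section{Remarks and open problems}\label{sec-open}

\textbf{1.} Theorem~\ref{thm-max} does need $j$ to be large, even when $K=2m$. For $j=2$ one only has to shuffle two chains in each gap between shared positions. With $m=4$ this gives $\binom31\binom31=9$ packings of $13472568$, against $2^3=8$ for the interleaved pattern $13572468$. We have not determined the maximizers for small $j$. Does part (b) hold for every $j$?

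\medskip
\textbf{2.} If $m>K/2$ and $d$ divides $K$, the patterns in Theorem~\ref{thm-max}(c) have the same $P$ and $S$ up to reversal, so all of them are maximizers for large $j$. Otherwise their blocks have two different sizes. Which arrangement of these sizes is best?

\medskip
\textbf{3.} Item~8 of~\cite[Section~7]{BKS1} asks whether the first five terms might distinguish any two different packing sequences. No fixed number of terms does. Take a pattern as in Theorem~\ref{thm-max}(c) with $d=3$ and $K=3\ell$, where $\ell\ge3$. Its rows are chains $x,y,z$, with links $x_{i+\ell-1}<y_i$ and $y_{i+\ell-1}<z_i$ for $i\in[j]$. For $j\le\ell$ the element $y_\ell$ is comparable to all others, and the count is the square of the $j$th Catalan number. The pattern $13682457$ with overlap $4$ has this count for every $j$, since its poset is the ordinal sum of the posets of $1324$ and $2413$ with overlap $2$. The two sequences agree for $j\le\ell$, but their growth rates are $27$ and $16$.

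\medskip
\textbf{4.} Theorem~\ref{thm-hard} leaves room for an algorithm that takes $C_\pi\,j^{c}$ steps with an absolute exponent $c$. We do not know whether one exists.

\medskip
\textbf{5.} We have no general closed form for $\Lambda$ outside the cases of Proposition~\ref{prop-closed}. It is also natural to ask whether $j^{-1/3}\bigl(\log N_\pi^m(j)-\alpha\log j!-j\log\mu\bigr)$ always converges, and for which patterns the limit is zero.

\end{document}
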